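# The Completeness Problem for Guarded Fixpoint Logic and Two-Variable Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sentence is complete if it decides every sentence of its signature. We prove that every satisfiable complete sentence of guarded fixpoint logic has a finite model, although this logic lacks the finite model property. From a quantitative form of this theorem we derive that completeness is exactly as hard as validity: it is 2EXP-complete in general, and EXP-complete for bounded width and for the μ-calculus with converse. For two-variable logic it is coNEXP-complete. The bounds for the guarded and two-variable logics persist when the sentence may use auxiliary symbols. For the unary negation fragment, auxiliary symbols make completeness 2NEXP-hard, while validity is in 2EXP.

## 1 Introduction

A sentence $\varphi$ *decides* $\psi$ if $\varphi\models\psi$ or $\varphi\models\neg\psi$. It is *complete* if it decides every sentence of the logic in its own signature. We determine the complexity of recognizing complete sentences in guarded fixpoint logic (GFP) and two-variable logic (FO²), two of the main decidable generalizations of modal logic. We also determine what a complete GFP sentence can describe.

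Achilleos [1] introduced this problem for the modal logics between K and S5. He was motivated in part by Artemov's observation [5] that one may reason about a specification through a single model only if the specification is complete. He found that completeness, whenever it is nontrivial, has the complexity of validity, and asked what happens for further logics. Aceto, Achilleos, Francalanza and Ingólfsdóttir [2] obtained the same answer for the μ-calculus. Later work treats the logics of simulation-based preorders [3].

All these logics have the finite model property, so a satisfiable complete formula describes a finite system. That property fails once fixpoints are combined with converse modalities, and therefore it fails for GFP [13, 17]. A complete sentence might then describe an infinite system, as the axioms of dense linear order without endpoints do in first-order logic. Decidability of validity gives no evident algorithm in this situation, because completeness quantifies over infinitely many sentences.

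Our main theorem rules this situation out. *A satisfiable complete GFP sentence has a finite model, and its models have at most doubly exponentially many guarded bisimilarity classes.* Thus no infinity axiom of GFP can be completed by finitely many further axioms. The bound also gives an optimal algorithm, which runs partition refinement on all models of the sentence at once.

We allow a specification to use auxiliary symbols, and ask it to decide only the sentences over a given part of its signature. A closely related question about subsignatures, conservative extension, is undecidable for both the guarded fragment and FO² [14]. Completeness remains as easy as validity in both. We show that this has a limit: in the unary negation fragment it fails unless 2EXP = 2NEXP.

We use the automata of Grädel and Walukiewicz [13]. Summarizing a strategy by its loops is an idea of Vardi [17], and partition refinement is classical [15]. The closest earlier result on finite models is the decidability of finite satisfiability for GFP, due to Bárány and Bojańczyk [6].

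**Overview.** Section 2 gives the background. Section 3 states the main theorem and its model-theoretic consequences. Section 4 proves the complexity bounds, which are collected in Table 1. Section 5 proves the main theorem. Section 6 treats converse modalities and unary negation.

## 2 Background

### 2.1 Guarded Fixpoint Logic

Signatures are finite and relational, and structures are nonempty. The *guarded fragment* GF [4] is built from atoms, including equalities, by Boolean connectives and the quantifiers $\exists\bar y(\alpha\wedge\psi)$ and $\forall\bar y(\alpha\to\psi)$. Here the *guard* $\alpha$ is an atom containing all free variables of $\psi$. GFP adds the formulas $[\mu X\bar z.\psi](\bar x)$ and $[\nu X\bar z.\psi](\bar x)$. The free first-order variables of $\psi$ must be among $\bar z$, and $X$ must occur positively and never as a guard.

The *width* of a sentence is the maximum of the arities of its symbols and the numbers of free variables of its subformulas. We fix a GFP sentence $\varphi$ in negation normal form, of width $k$. We write $\sigma$ for the set of its symbols, fix $\tau\subseteq\sigma$, and put
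$$K=|\varphi|\,(2k)^k .$$
So $K$ is at most exponential in $|\varphi|$, and linear for fixed $k$.

**Definition 1.** The sentence $\varphi$ is *$\tau$-complete* if it decides every GFP sentence over $\tau$. It is *complete* if it is $\sigma$-complete. For any other logic, we use the sentences of that logic instead.

As in [1], unsatisfiable sentences count as complete.

### 2.2 Types and Bisimulation

A nonempty set is *$\tau$-guarded* if it is a singleton or is contained in the set of entries of a $\tau$-fact. Unless we name another signature, "guarded" means $\tau$-guarded. A *tuple* is a list of distinct elements that form a guarded set. An *$r$-tuple* has length $r$. A *subtuple* is a nonempty list of distinct entries of a tuple, in any order.

A *move* from a tuple $a$ is a pair $(\rho,b)$, where $b$ is a tuple and $\rho$ is a nonempty partial map on indices with $a_i=b_{\rho(i)}$ for $i\in\operatorname{dom}\rho$. The move *keeps* these entries of $a$.

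The *$0$-type* $\mathrm{tp}_0(a)$ records the length of $a$ and the $\tau$-facts on it. Further,
$$\mathrm{tp}_{j+1}(a)=\bigl(\mathrm{tp}_j(a),\ \{(\rho,\mathrm{tp}_j(b)) : (\rho,b)\text{ is a move from }a\}\bigr).$$
We say that $\mathrm{tp}_{j+1}(a)$ *lists* the pairs in its second component. The *type* of $a$ is the sequence of all its $j$-types. The following facts are standard [4, 11].

**Proposition 2.**

1. There are finitely many $j$-types, and each is defined by a GF formula over $\tau$. The $j$-type of a tuple determines the $i$-types of its subtuples for $i\le j$.
2. Two structures agree on all GF sentences over $\tau$ if and only if they realize the same $j$-types for every $j$.
3. Suppose that two structures realize the same $j$-types, and that any two of their tuples with equal $j$-types have equal $(j+1)$-types. Then equality of $j$-types is a guarded bisimulation over $\tau$, and the structures agree on all GFP sentences over $\tau$.

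### 2.3 Games, Trees and the Complexity of Satisfiability

Truth of $\varphi$ in a structure is given by the usual parity game between Verifier and Falsifier. A position is a subformula together with an assignment to its free variables. The range of the assignment, called the *support*, is empty or $\sigma$-guarded. At a quantifier, a player chooses a true instance of the guard. Every other edge of the game keeps or shrinks the support. Priorities are at most $|\varphi|$.

A *certificate* is a subgraph of the game that contains the initial position and satisfies these conditions:

- at each of its positions it has all edges of Falsifier, or at least one edge of Verifier, according to whose turn it is;
- its literals are true;
- on each of its infinite paths, the largest priority seen infinitely often is even.

By positional determinacy, a structure satisfies $\varphi$ exactly when it has a certificate.

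A *code* is an infinite binary tree whose nodes carry *bags*. A bag is a $\sigma$-structure on at most $k$ out of $2k$ fixed names. The root bag is nonempty, and adjacent bags agree on their common names. Identifying equal names at adjacent nodes yields the structure that the code describes. A code is *regular* if it has finitely many distinct subtrees.

**Theorem 3** ([13, 16, 17]). *In time $2^{\mathrm{poly}(K)}$ one can construct a nondeterministic parity tree automaton, with $\mathrm{poly}(K)$ priorities, that accepts exactly the codes of models of $\varphi$. If $\varphi$ is satisfiable, it has a model with a regular code.*

This is the two-way alternating automaton of [13], made nondeterministic as in [17], with its auxiliary labels projected away. Regularity follows from Rabin's basis theorem [16].

**Theorem 4** ([10, 12, 13]). *Satisfiability for GF and GFP is 2EXP-complete, and EXP-complete for each fixed width $k\ge2$. GF has the finite model property. Satisfiability for FO² is NEXP-complete.*

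## 3 The Completeness Problem and Finite Models

Put $N=2^{6K^3}$.

**Theorem 5.** *If $\varphi$ decides every GF sentence over $\tau$, then the tuples of all models of $\varphi$ have at most $N$ types altogether.*

*Sketch of proof.* We give each tuple one of $N$ annotations, such that models can be glued along tuples with equal annotations. Repeated gluing produces regions in which the annotation determines the $j$-type. Call a tuple defective if its $j$-type does not arise in this way. If defective tuples exist, we surround a large defect-free region with them, so that the distance to the nearest defect has a high local maximum. A GF sentence expresses this, so it holds in every model. But regular models have no such maxima.

An element may belong to infinitely many guarded sets, which destroys the locality that this argument needs. We recover it by induction on the length of tuples. Section 5 has the full proof. ∎

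**Corollary 6.** *For satisfiable $\varphi$, the following are equivalent:*

1. *$\varphi$ decides every GF sentence over $\tau$;*
2. *$\varphi$ is $\tau$-complete;*
3. *the $\tau$-reducts of all models of $\varphi$ are guarded bisimilar to one finite structure.*

*In particular, a satisfiable complete GFP sentence has a finite model and is equivalent to a GF sentence.*

*Proof.* Clearly 3 implies 2, and 2 implies 1. Assume 1. By Theorem 5, there is a $j$ such that distinct types in models of $\varphi$ have distinct $j$-types. All models of $\varphi$ realize the same $(j+1)$-types. Let $\chi$ be the GF sentence saying that exactly these are realized. It has a finite model by Theorem 4, and all its models are guarded bisimilar by Proposition 2. This gives 3. If $\tau=\sigma$, it also shows that $\chi$ is equivalent to $\varphi$. ∎

**Corollary 7.** *A GFP sentence $\varphi$ has a satisfiable complete extension $\varphi\wedge\psi$ if and only if it has a finite model.*

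*Proof.* One direction is Corollary 6. For the other, a finite model has finitely many types, and we take $\psi$ to be its sentence $\chi$. ∎

By [6], the existence of such an extension is therefore 2EXP-complete.

## 4 The Complexity of Completeness

| Logic | Validity | Completeness | $\tau$-completeness |
|---|---|---|---|
| GF, GFP | 2EXP | 2EXP | 2EXP |
| GF, GFP of fixed width $k\ge2$ | EXP | EXP | EXP |
| FO² | coNEXP | coNEXP | coNEXP |
| μ-calculus with converse | EXP | EXP | — |
| Unary negation fragment | 2EXP | — | 2NEXP-hard |

*Table 1. Each problem is complete for the class shown, except where only hardness is stated. The validity column is known. A dash marks a case not treated here.*

### 4.1 A Lower Bound

**Proposition 8.** *For the logics in the first three rows of Table 1, completeness is at least as hard as validity, even on satisfiable inputs.*

*Proof.* Given $\psi$, take a fresh unary symbol $P$. Let $\chi_0$ say that $P$ and all relations of $\psi$ are empty. For FO², let it also say that there is only one element. Then $\chi_0$ is satisfiable and complete. The sentence $\chi_0\vee(\psi\wedge\exists x\,P(x))$ is equivalent to $\chi_0$ if $\psi$ is unsatisfiable. Otherwise it does not decide $\exists x\,P(x)$. ∎

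### 4.2 Upper Bounds for Guarded Logics

Our procedure asks questions about doubly exponentially many types. Writing these questions as sentences would cost a further exponential, so we pose them in another form.

A *labelling task* consists of:

- a finite set $\Lambda$ of labels, each prescribing a $0$-type for its tuple and a label for each subtuple;
- a set of *obligations* $(\ell,\rho,\Lambda')$, where $\ell\in\Lambda$ and $\Lambda'\subseteq\Lambda$;
- a set $\Lambda_0\subseteq\Lambda$.

A *solution* is a model of $\varphi$ with a label from $\Lambda$ on each tuple. It must respect the prescriptions and use some label from $\Lambda_0$. For each obligation $(\ell,\rho,\Lambda')$, every tuple labelled $\ell$ must have a move $(\rho,b)$ with $b$ labelled in $\Lambda'$.

**Lemma 9.** *Solvability of tasks of size $2^{\mathrm{poly}(K)}$ is decidable in time $2^{\mathrm{poly}(K)}$.*

*Proof.* A *labelled bag* is a bag in which some lists of distinct names carry labels. These must include all lists guarded within the bag, and must respect the prescriptions. There are $2^{\mathrm{poly}(K)}$ labelled bags. The *requirements* of a labelled bag are the obligations of its labelled lists and, for each labelled list, the requirement that it be guarded within some bag.

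Divide the binary tree into *spines*. Each starts at the root or at a right child and then follows left children. Call a code with labelled bags *good* if:

- its labelled bag is constant along each spine;
- adjacent bags agree on the labels, or absence of labels, of common lists;
- its root uses a label from $\Lambda_0$;
- along each spine, the $t$-th requirement is met in the $t$-th right child.

A safety automaton checks this by storing a labelled bag and a counter. In a good code, the labelled lists are exactly the tuples of the described structure. So a good code of a model of $\varphi$ is a solution.

Conversely, suppose there is a solution. We may take it countable, by Theorem 3 applied to a sentence with a new symbol for each label. Unravel it as follows. Each spine carries a $\sigma$-guarded set $g$. Its right children run through all $\sigma$-guarded sets $g'$, beginning with sets that meet the requirements in order, and share names with the spine exactly on $g\cap g'$. This code is good. Its structure is guarded bisimilar over $\sigma$ to the solution, so it satisfies $\varphi$.

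It remains to test the product of the safety automaton with that of Theorem 3 for emptiness. The product has $2^{\mathrm{poly}(K)}$ states and $\mathrm{poly}(K)$ priorities, which gives the bound. ∎

Let $T$ be a set of $j$-types, each realized in some structure. The task $\mathcal L(T)$ has $\Lambda=\Lambda_0=T$, with the prescriptions given by Proposition 2(1). If $\theta\in T$ lists $(\rho,\eta)$, then $\theta$ has the obligation of a $\rho$-move to a label that determines the $(j-1)$-type $\eta$.

**Lemma 10.** *The solutions of $\mathcal L(T)$ are exactly the models of $\varphi$ whose $j$-types all lie in $T$, with each tuple labelled by its $j$-type.*

*Proof.* Such models are solutions. Conversely, take a solution. We show by induction on $i\le j$ that the $i$-type determined by the label of any tuple $a$ is $\mathrm{tp}_i(a)$. For $i=0$ this is prescribed. Let $i<j$. Each pair that the label lists at level $i+1$ is witnessed by a move, by the obligations and the induction hypothesis.

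Now let $(\rho,b)$ be a move from $a$ that keeps $s$. The label of $b$ is a realized type, so its restriction to $s$ lists the move from $s$ to $b$. This restriction is the label of $s$, which is also a restriction of the label of $a$. So the label of $a$ lists the move, and by the induction hypothesis it does so with the correct $i$-type of $b$. ∎

Let $T_j$ be the set of $j$-types realized in at least one model of $\varphi$.

| Step | Action |
|---|---|
| Initial conditions | If $\varphi$ is unsatisfiable, accept. Otherwise set $j:=0$. |
| Construction | Compute $T_j$. Reject as soon as it is known to have more than $N$ members. |
| Condition | If some model omits a member of $T_j$, reject. Otherwise, if $j>0$ and $\lvert T_j\rvert=\lvert T_{j-1}\rvert$, accept. |
| Next | Set $j:=j+1$ and return to Construction. |

*Table 2. The refinement procedure on $\varphi$ and $\tau$.*

**Theorem 11.** *The refinement procedure accepts exactly when $\varphi$ is $\tau$-complete, and it can be run in time $2^{\mathrm{poly}(K)}$.*

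*Proof.* Rejection in Construction is correct by Theorem 5. Rejection in Condition exhibits an undecided GF sentence. On acceptance in Condition, all models realize the same $(j-1)$-types and these determine the $j$-types, so Proposition 2(3) applies. The size of $T_j$ increases in every round that does not halt, so there are at most $N+1$ rounds.

We store a $(j+1)$-type as a set of pairs with pointers into $T_j$. Restrictions to subtuples are computed recursively from this representation. By Lemma 10, some model omits $\theta\in T_j$ exactly when $\mathcal L(T_j\setminus\{\theta\})$ is solvable. The set $T_0$ is found with one task for each $0$-type.

To compute $T_{j+1}$, we use the following query. Given $\theta\in T_j$ and sets $U,V$ of pairs $(\rho,\eta)$ with $\eta\in T_j$, is there a tuple in a model of $\varphi$ that has $j$-type $\theta$, has all the moves in $U$, and has none in $V$?

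To answer it, refine the labels of $\mathcal L(T_j)$ by giving each entry a mark from $\{0,\dots,k\}$, inherited by subtuples. Let $\ell_0$ be $\theta$ with mark $i$ on its $i$-th entry. Give $\ell_0$ the additional obligations $U$, and put $\Lambda_0=\{\ell_0\}$. For each $(\rho,\eta)\in V$, delete every label of type $\eta$ whose entry $\rho(i)$ has mark $i$ for all $i\in\operatorname{dom}\rho$. In a solution, any tuple labelled $\ell_0$ answers the query. Conversely, a tuple that answers the query gives a solution when we mark its entries by their indices and all other elements by $0$.

Now go through the $2^{\mathrm{poly}(K)}$ possible pairs $(\rho,\eta)$ in order. Keep the list of all triples $(\theta,U,V)$ that have a positive answer, where $U$ and $V$ partition the pairs considered so far. Distinct triples extend to distinct members of $T_{j+1}$, so we reject if the list grows beyond $N$. At the end the list is $T_{j+1}$. In total we solve $2^{\mathrm{poly}(K)}$ tasks, and Lemma 9 applies to each. ∎

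With Corollary 6 and Proposition 8, this gives the first two rows of Table 1.

### 4.3 Two Variables

As usual, FO² has equality and symbols of arity at most two. We use the following bound from [12]: a satisfiable sentence in Scott normal form $\forall x\forall y\,\alpha\wedge\bigwedge_i\forall x\exists y\,\beta_i$, of length $s$ and with $q$ symbols, has a model with $O(s2^q)$ elements. Every FO² sentence has such a normal form of linear size, with new symbols, whose models are expansions of its own.

**Theorem 12.** *If an FO² sentence $\varphi$ is not $\tau$-complete, then two of its models of size $2^{O(|\varphi|)}$ disagree on an FO² sentence over $\tau$. Hence completeness and $\tau$-completeness for FO² are coNEXP-complete.*

*Proof.* In this proof, the $0$-type of an element consists of its $\tau$-facts. The $(j+1)$-type of $a$ consists of its $j$-type and the set of pairs (atomic $\tau$-type of $(a,b)$, $j$-type of $b$) for $b\ne a$. By the two-pebble game, two structures agree on FO² over $\tau$ exactly when they realize the same $j$-types for all $j$. For finite structures, refinement tests this in polynomial time.

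Take a model $M$ of size $2^{O(|\varphi|)}$ and a model $A$ that disagrees with it. Let $j$ be least such that they realize different sets of $j$-types. If $j=0$, apply the size bound to $\varphi$ together with a sentence asserting or denying one $0$-type. Assume $j>0$.

If all $j$-types of $A$ occur in $M$, put $i=j$. Otherwise put $i=j-1$, and mark an element $a$ of $A$ whose $j$-type does not occur in $M$. Either way, $A$ realizes at most $|M|$ $i$-types. Use them as labels, encoded by $O(|\varphi|)$ new unary symbols. Add the following to the normal form of $\varphi$:

- Every element has one of these labels, and its facts agree with the label.
- If $i>0$, the pairs that an element sees, read off from the labels of the other elements, are exactly those listed in its own label.
- In the second case, a marked element exists. Every marked element has the label of $a$ and sees exactly the pairs listed in the $j$-type of $a$.

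The result is in Scott normal form, has length $2^{O(|\varphi|)}$ and $O(|\varphi|)$ symbols, and holds in an expansion of $A$. So it has a model $A'$ of size $2^{O(|\varphi|)}$. By induction on levels, as in Lemma 10, the labels in $A'$ are the true $i$-types. Thus $A'$ omits a $j$-type of $M$ in the first case, and realizes one that $M$ omits in the second.

Guessing the two models puts incompleteness in NEXP. Hardness is Proposition 8. ∎

## 5 The Proof of Theorem 5

We may assume that $\varphi$ is satisfiable. We first show how to glue its models, then prove a property of regular models, and finally combine the two.

### 5.1 Gluing

A *certified model* is a model of $\varphi$ together with a certificate. The *annotation* $\mathrm{ann}(a)$ of a tuple records its length and the following data, with entries replaced by their indices:

1. the $\sigma$-facts on $a$;
2. whether $a$ is a maximal guarded set;
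3. the positions of the certificate whose support is contained in $a$;
4. the triples $(p,c,p')$ such that $p,p'$ are as in item 3 and the certificate has a nonempty path from $p$ to $p'$ with largest priority $c$.

There are at most $K$ possible facts and $K$ possible positions, so there are at most $N$ annotations. The annotation of a tuple determines those of its subtuples. From now on we consider only annotations that occur in certified models.

Let $A$ be a certified model with tuples $a^i$, for $i$ in any index set. Let $B_i$ be certified models with tuples $b^i$ such that $\mathrm{ann}(b^i)=\mathrm{ann}(a^i)$. To *glue* them, take disjoint copies, identify $b^i$ with $a^i$, and take the unions of the relations and of the certificates. We call $A$ and the $B_i$ the *pieces*.

**Lemma 13.** *The result is a certified model. Each of its tuples lies in a piece. A tuple that lies in a piece is a tuple of that piece and has the same annotation there.*

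*Proof.* By item 1, each piece is an induced substructure. A guarded set lies in the piece that supplies its guard. The piece $B_i$ meets the others only inside $a^i$, which is guarded in both $A$ and $B_i$. So a guarded set contained in a piece is guarded there. If it is maximal there and also lies in another piece, then it is one of the $a^i$, and by item 2 it is maximal in every piece containing it.

The game graph of the union is the union of the game graphs of the pieces. A position shared by $B_i$ and another piece has its support in $a^i$. By item 3, a position belongs to the certificates of all the pieces containing it or of none. This gives the first two conditions on a certificate, and preserves item 3.

Cut a path of the united certificate into segments within single pieces. By item 4, a segment in $B_i$ between positions supported in $a^i$ can be replaced by a path in the certificate of $A$ with the same ends and the same largest priority. An infinite path either eventually stays in one piece or is turned by these replacements into a path in $A$. In both cases it satisfies the parity condition.

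The same replacements show that item 4 is preserved for tuples of $A$. For a tuple of $B_i$, replace each excursion outside $B_i$ first by a path in $A$, and then by a path in $B_i$. ∎

### 5.2 Distances in Regular Models

Let $G_r(A)$ be the graph whose vertices are the guarded $r$-element sets of $A$, where distinct vertices are adjacent if their union is guarded. We identify an $r$-tuple with its vertex when the order does not matter.

Given a set $D$ of vertices, let $\delta(x)$ be the distance from $x$ to $D$. A vertex $x$ is an *$L$-summit* if $L\le\delta(x)<\infty$ and $\delta(y)\le\delta(x)$ for all $y$ within distance $L$ of $x$.

**Lemma 14.** *Let a GF formula over $\tau$ define a set $D$ of vertices of $G_r$. Then, for some $L$, some model of $\varphi$ has no $L$-summit.*

*Proof.* Add to $\varphi$ the definition of a new symbol for $D$, and take a model with a regular code. For a node $v$, let $G_v$ be the subgraph of $G_r$ induced by the vertices whose elements all occur in the subtree at $v$. Write $d_v$ for distance in $G_v$. Let $\partial_v$ consist of the vertices contained in the bag of $v$, and $\partial_v^+$ of those contained in the bag of $v$ or of a child of $v$. These sets are finite, and every edge leaving $G_v$ starts in $\partial_v$.

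The data $(G_v,\,D\cap G_v,\,\partial_v,\,\partial_v^+)$ are determined up to isomorphism by the subtree at $v$ and by which subsets of the bag of $v$ are guarded. So there are finitely many possibilities. Choose $c$ to bound all finite values, for all $v$, of:

- $d_v(y,z)$ and $d_v(y,D)$, for $y,z\in\partial_v^+$;
- $\sup_{y\in C}d_v(y,\partial_v)$, for the components $C$ of $G_v$ that meet $\partial_v$.

Put $L=4c+1$, and let $L\le\delta(x)<\infty$. Start at a node whose bag contains $x$ and walk towards the root. If $d_v(x,\partial_v)\le c$ held at the root, then $\delta(x)\le2c$, which is false. So there is a node $v$ on the way, with preceding node $w$, such that
$$d_w(x,\partial_w)\le c<d_v(x,\partial_v).$$

Let $C$ be the component of $x$ in $G_v$. Since $x$ is within distance $c$ of $\partial_v^+$, the set $C$ avoids $D$, as otherwise $\delta(x)\le2c$. Since $\delta(x)$ is finite, $C$ meets $\partial_v$. Moreover, $d_v(x,z)\le2c$ for all $z\in C\cap\partial_v$.

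Because $d_v(x,\partial_v)>c$, the distance to $\partial_v$ is unbounded on $C$. Choose $y\in C$ with $d_v(y,\partial_v)=2c+1$. Then $y$ is within distance $L$ of $x$. A shortest path from $y$ to $D$ first leaves $G_v$ at some $z\in C\cap\partial_v$. Hence
$$\delta(y)\ge 2c+1+\delta(z)\ge\delta(x)+1,$$
and $x$ is not an $L$-summit. ∎

### 5.3 The Induction

Assume that $\varphi$ decides every GF sentence over $\tau$. We will define a type $\mathrm{top}(h)$ for each annotation $h$, by induction on its length. A tuple $a$ of a certified model is *settled* if its type is $\mathrm{top}(\mathrm{ann}(a))$. A component of $G_r$ is *settled* if, for every guarded set containing one of its vertices, all subtuples of length less than $r$ are settled.

We prove three statements for $r=0,\dots,k$.

- **(A$_r$)** Every tuple of length at most $r$ in a model of $\varphi$ has type $\mathrm{top}(h)$ for some $h$.
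- **(B$_r$)** Every certified model has an extension, obtained by finitely many gluing steps along tuples of length at most $r$, in which all its tuples of length at most $r$ are settled.
- **(C$_r$)** Every $j$-type of $(r+1)$-tuples that occurs in a model of $\varphi$ also occurs in a settled component of $G_{r+1}$ in some certified model.

Statement (A$_k$) is the theorem. For $r=0$ all three are trivial. Fix $r\ge1$ and assume them for $r-1$. Write $A^\sharp$ for an extension of $A$ given by (B$_{r-1}$). All distances below are in $G_r$.

**Views.** For a tuple $a$ of length at least $r$ in a certified model, define its *$j$-view* like its $j$-type, with two changes. Only moves that keep at least $r$ entries are counted. The $0$-view consists of $\mathrm{tp}_0(a)$ and the types $\mathrm{top}(\mathrm{ann}(s))$ for the subtuples $s$ of length less than $r$. We use three properties.

- **(V1)** Gluing along tuples of length less than $r$ changes neither the views of existing tuples nor the existing components of $G_r$.
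- **(V2)** Gluing along $r$-tuples at distance at least $j$ from an $r$-tuple does not change its $j$-view.
- **(V3)** In settled components, the $j$-view determines the $j$-type, in the same way in all certified models.

For (V1), a new piece shares fewer than $r$ elements with the old structure. For (V2), after $i$ counted moves from an $r$-tuple, all $r$-subsets of the current tuple are within distance $i$ of it, and a counted move into a new piece must keep the whole gluing tuple. For (V3), use induction on $j$. The moves that the view omits keep a subtuple of length less than $r$, and they are recorded in that subtuple's type, which the $0$-view supplies.

The components of $G_r(A)$ are settled in $A^\sharp$. Hence the $j$-type in $A^\sharp$ of an $r$-tuple of $A$ depends only on its $j$-view in $A$. We call this its *final $j$-type*. In a settled component, the final $j$-type is the actual one.

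**Defining top.** Let $j\ge1$. An *annotated $j$-type* is a $j$-type computed with annotations added to the $0$-types. There are finitely many. To *saturate* an $r$-tuple $a$, consider each annotated $j$-type that occurs in a certified model at a tuple with annotation $\mathrm{ann}(a)$, and glue one such model at $a$.

A *block tree* is the result of finitely many gluing steps along $r$-tuples. Its *blocks* are the initial model and the glued copies. Two blocks share at most $r$ elements. An $r$-tuple $a$ of a block tree is *$j$-full* if each annotated $j$-type just described is the annotated $j$-type of $a$ within some block. This does not depend on the order of its entries. It is *$j$-deep* if all $r$-tuples at distance less than $j$ from it are $j$-full.

**Lemma 15.** *Any two $j$-deep tuples with the same annotation, in any block trees, have the same $j$-view.*

*Proof.* We prove a claim by induction on $i\le j$. Let $b,b'$ be tuples of length at least $r$ with equal annotated $i$-types within blocks $B,B'$. Suppose that all $r$-tuples at distance less than $i$ from an $r$-subset of $b$ or $b'$ are $j$-full. Then $b$ and $b'$ have equal $i$-views.

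For $i=0$, equality of annotations suffices. For $i>0$, take a move $(\rho,e)$ from $b$ that keeps at least $r$ entries. If $e$ lies in $B$, match the move within $B'$.

Otherwise $e$ lies in another block $C$, and the move keeps an $r$-tuple $s$ common to $B$ and $C$. The corresponding subtuple $s'$ of $b'$ has the same annotation and is $j$-full. So some block $C'$ gives $s'$ the annotated $j$-type that $s$ has in $C$. Match the move within $C'$.

In both cases the two targets have equal annotated $(i-1)$-types within their blocks. Their $r$-subsets are within distance $1$ of $r$-subsets of $b$ and $b'$, so the induction hypothesis applies. Moves from $b'$ are handled symmetrically, and the claim follows.

Finally, given two $j$-deep tuples with the same annotation, choose any block containing the first. Fullness supplies a block that gives the second the same annotated $j$-type. Apply the claim with $i=j$. ∎

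Deep tuples exist. Starting from a certified model $A$, saturate all its vertices, then all vertices just added, and so on, for $j+1$ steps. Call the result the *$j$-saturation* of $A$. A vertex added at step $t$ has neighbours only among vertices added by step $t+1$. So the $r$-tuples of $A$ and of the blocks added at the first step are $j$-deep.

For an annotation $h$ of length $r$, let $\mathrm{top}_j(h)$ be the final $j$-type of the $j$-deep tuples with annotation $h$. A $(j+1)$-deep tuple is $j$-deep, so these $j$-types are coherent. They define $\mathrm{top}(h)$.

**Proof of (A$_r$).** Fix $j\ge1$. In any model, let $D$ be the set of $r$-tuples whose $j$-type is none of the $\mathrm{top}_j(h)$. This set is GF-definable and invariant under reordering. We show that it is always empty. As there are finitely many annotations and $j$ is arbitrary, (A$_r$) follows.

Call an $r$-tuple of a certified model a *defect* if its final $j$-type is none of the $\mathrm{top}_j(h)$. This depends only on its $j$-view. In settled components, the defects are exactly the members of $D$.

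Suppose that $D$ is nonempty in some model. By (C$_{r-1}$), some certified model $M$ has a defect $d$. It is not a maximal guarded set. Otherwise its $j$-view would be determined by its annotation, and would equal that of a $j$-deep tuple. So $d$ has a neighbour $e$ in $G_r(M)$.

Glue a copy of $M$ at $e$, identifying $e$ with its copy. Then glue another copy of $M$ in the same way at the new copy of $d$, and continue alternately. Folding all copies onto $M$ preserves views, so $d$ remains a defect. Each step produces a vertex further from $d$ in its component.

Let $H$ be the set of annotations $h$ for which some certified model $P_h$ has an $r$-tuple $p_h$ with annotation $h$ and a defect at finite distance at least $j$ from $p_h$. We have just shown that $H$ is nonempty. Fix the models $P_h$ and their defects, and let $c$ bound these finitely many distances. Note two facts.

- Tuples with annotation in $H$ are not maximal, since $p_h$ has a neighbour.
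- If an $r$-tuple $a$ has annotation $h\in H$, then every $r$-tuple in its component has annotation in $H$. Indeed, glue $P_h$ at $a$. Its defect survives by (V2), and lies at finite distance at least $j$ from all those tuples.

Take $L$ from Lemma 14 for $D$, and choose $m>L+c+j$. Start with a certified model and an $r$-tuple $a$ whose annotation is in $H$. For $i=0,\dots,m-1$ in turn, saturate all vertices at distance exactly $i$ from $a$. Then, at each vertex at distance exactly $m$, glue the model $P_h$ for its annotation $h$. Gluing at distance $i$ changes no existing distances, and adds to the component only vertices at distance greater than $i$.

Let $A$ be the resulting block tree. In $A^\sharp$, the component of $a$ is settled, and we have the following.

1. Vertices at distance at most $m-j$ from $a$ are $j$-deep in $A$, so they are not in $D$. Hence $\delta(a)>m-j>L+c$.
2. Vertices at distance $m$ have $\delta\le c$, by (V2). Hence vertices at distance between $m$ and $m+L$ have $\delta\le L+c$.
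3. Every saturated vertex is non-maximal, and so has gained a neighbour further from $a$. Hence vertices at distance less than $m$ have $\delta\le m+c$.

So $\delta$ attains a finite maximum $t>L+c$ on the ball of radius $m+L$ around $a$. It does so at a vertex at distance less than $m$ from $a$. That vertex is an $L$-summit.

For these fixed $L$ and $t$, "there is an $L$-summit with $\delta=t$" is a GF sentence over $\tau$. It holds in the model $A^\sharp$ of $\varphi$, and $\varphi$ decides it. So it holds in every model of $\varphi$, contradicting Lemma 14.

**Proof of (B$_r$).** Choose $j\ge1$ so that distinct types $\mathrm{top}(h)$ of length $r$ have distinct $j$-types. Given $A$, let $A'$ be its $j$-saturation, and pass to $(A')^\sharp$.

Every $r$-tuple $a$ of $A$, or of a block added at the first step, now has $j$-type $\mathrm{top}_j(\mathrm{ann}(a))$. By (A$_r$) and the choice of $j$, it is settled. The shorter tuples of these blocks are settled by (B$_{r-1}$). In particular, (B$_r$) holds.

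**Proof of (C$_r$).** Let $d$ be an $(r+1)$-tuple in a model of $\varphi$. By (A$_r$), its first $r$ entries have some type $\mathrm{top}(h)$. Take a certified model $A$ with a tuple $s$ of annotation $h$, and extend it as in the proof of (B$_r$).

There $s$ has type $\mathrm{top}(h)$. So, for any $i$, it extends to an $(r+1)$-tuple $d'$ with the same $i$-type as $d$. The only pieces containing $s$ are $A$ and blocks added at the first step, so $d'$ lies in one of these. Other pieces meet that block in at most $r$ elements. Hence every guarded set containing a vertex of the $G_{r+1}$-component of $d'$ lies in that block. All tuples of length at most $r$ in the block are settled, so the component is settled.

This completes the induction and the proof of Theorem 5. ∎

## 6 Variations and Other Considerations

### 6.1 Converse Modalities

A formula of the μ-calculus with converse is complete if it decides every such formula over its own variables and actions.

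**Corollary 16.** *Completeness for the μ-calculus with converse is EXP-complete, and every satisfiable complete formula has a finite model.*

*Proof.* For fresh $p$, the formula $\psi\wedge(p\vee\neg p)$ is complete exactly when $\psi$ is unsatisfiable. This gives hardness.

For the upper bound, let $\psi$ be satisfiable, which can be tested in EXP [17]. Take a new unary symbol $I$. Let $\varphi$ be the GFP sentence of width $2$ saying that:

- $I$ is nonempty and holds exactly where $\psi$ holds;
- every element is connected to an element of $I$;
- there are no loops, and at most one edge, of any action or direction, joins any two elements.

The two-way unravelling of any pointed model of $\psi$ expands to a model of $\varphi$. In models of $\varphi$, the $j$-type of a pair is determined by its edge and the $j$-types of its ends. So $j$-types of elements are definable by modal formulas with converse, with $\psi$ in place of $I$.

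If $\psi$ is complete, then all $I$-elements of all models have the same type and reach the same $j$-types. By Proposition 2(2) and Corollary 6, $\varphi$ is complete and has a finite model. Conversely, if $\varphi$ is complete and exactly one type of elements contains $I$, then any two pointed models of $\psi$ are two-way bisimilar. The refinement procedure tests both conditions in exponential time. ∎

### 6.2 Unary Negation

The unary negation fragment is built from atoms by $\wedge$, $\vee$, $\exists$, and negation of formulas with at most one free variable. Its validity problem is 2EXP-complete [9]. The following reduction is in the spirit of the lower bounds of Bourhis and Lutz [8].

**Proposition 17.** *For the unary negation fragment, $\tau$-completeness is 2NEXP-hard, already when $\tau$ consists of one binary symbol $E$.*

*Proof.* It is 2NEXP-hard to decide, given $n$ in unary and a set of tiles, whether the torus of side $2^{2^n}$ has a tiling with a prescribed tile at the origin. This follows from [7, Section 6.1] by building the initial condition into the tiles.

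Write the tiling conditions as clauses about single cells and adjacent cells, and apply the usual reduction from satisfiability to 3-colouring. Give each cell its own palette triangle, joined to the neighbouring palettes so that their colours agree. Attach a new triangle to every vertex. The resulting graph $\Gamma$ is 3-colourable exactly when a tiling exists. Its vertices are pairs $(g,u)$, where $u$ is a cell and $g$ is one of polynomially many kinds. Adjacency of $(g,u)$ and $(g',u')$ depends only on the kinds, on whether $u$ is the origin, and on which of the equations $u'=u+d$ holds for $d\in\{0,\pm(1,0),\pm(0,1)\}$.

We make every element encode a vertex of $\Gamma$ with auxiliary symbols. Unary symbols give its kind. For $i\le n+1$, every element has $S_i$-successors with both values of an address bit $A_i$, and $S_i$-edges preserve $A_1,\dots,A_{i-1}$. The *leaves* of $x$ are the ends of the paths $S_1\cdots S_{n+1}$ from $x$. All addresses occur among them, and an address selects a coordinate and a bit position.

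Each leaf has a data bit and a carry bit. We require that leaves of one element with equal addresses agree. The carry is $1$ at position $0$, and at position $p+1$ it is the conjunction of the carry and the data bit at position $p$.

A violation of these requirements is witnessed by at most two leaves. So is each condition $u'\neq u+d$ or $u\ne0$. Comparing two addresses takes only a polynomial-size positive combination of unary literals. Thus a polynomial-size sentence $\varphi$ of the fragment can state the requirements, forbid $E$-edges between elements that encode nonadjacent vertices, and put every element in a symmetric $E$-triangle.

The $E$-graph of every model maps homomorphically to $\Gamma$. Some model has as its $E$-graph a disjoint union of copies of $\Gamma$: start with $\Gamma$, add fresh successors with the right data, put each fresh element in a fresh copy of $\Gamma$, and repeat. Likewise, some model has a disjoint union of triangles.

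If $\Gamma$ is not 3-colourable, these two models disagree on the existential positive sentence saying that $\Gamma$ maps homomorphically into the $E$-graph.

If $\Gamma$ is 3-colourable, every model has $E$-homomorphisms to and from the triangle that take any chosen element to any chosen element. By induction on the nesting of negations, each formula over $E$ with at most one free variable then has the same truth value at every element as it has in the triangle. So $\varphi$ is $\{E\}$-complete exactly when the tiling exists. ∎

### 6.3 More Logics

The finiteness in Theorem 5 fails in the presence of counting. Two-variable logic with counting can say that $S$ is an injective function with exactly one element outside its range and no cycles of length one or two. Every model consists of a copy of the natural numbers together with cycles and two-way infinite chains. The logic cannot distinguish the elements of these extra parts from large natural numbers. So the sentence is complete for that logic and has only infinite models.

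We leave open the complexity of completeness for two-variable logic with counting. We also leave open the unary negation and guarded negation logics without auxiliary symbols, to which Proposition 17 does not apply.
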